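\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\CC}{\mathsf C}
\newcommand{\rR}{\mathcal R}
\newcommand{\me}{\mathrm e}
\newcommand{\uR}{\underline R}
\newcommand{\uy}{\underline y}
\newcommand{\uS}{\underline S}
\newcommand{\ua}{\underline a}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Risk-Sensitive Households and General Income Processes]{Stationary Equilibrium with Risk-Sensitive Households and General Income Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

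\begin{abstract}
We study an incomplete market production economy with risk-sensitive households. A stationary equilibrium exists for every stationary Markov income process with finite mean if and only if the ratio $u'(c)/u'(2c)$ stays bounded as consumption grows. No monotonicity, mixing, continuity or boundedness of income is required. For bounded income, a condition weaker than vanishing absolute risk aversion suffices. The key is a correction of marginal utility that is a supermartingale under the true income law. We also show that, with two income states, greater risk sensitivity strictly lowers the extremal equilibrium interest rates over the whole parameter range.
\end{abstract}

\maketitle

\section{Introduction}

A household that distrusts its model of income is often described by the recursion of \cite{HS},
\begin{equation}\label{eq:rec}
V_t=u(c_t)-\frac{\beta}{\gamma}\log\EE_t\,\me^{-\gamma V_{t+1}},
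\end{equation}
in which $\gamma\ge0$ measures risk sensitivity and $\gamma=0$ stands for expected utility. Ma, Stachurski and Wu \cite{MSW}, henceforth MSW, place such households in the economy of \cite{Aiyagari}. Their Theorem~4.1 states that a stationary equilibrium exists for every $\gamma$, and that equilibrium rates are upper hemicontinuous in $\gamma$. It assumes that absolute risk aversion vanishes at infinity and that income is a finite Markov chain with a strictly positive, stochastically monotone transition matrix.

Monotonicity carries the main step of their proof. Capital supply must diverge as the gross return approaches $1/\beta$, and MSW obtain this by showing that risk-sensitive households save at least as much as expected-utility households. They also show that this comparison can fail without monotonicity. A direct argument meets the obstacle described in their Remark~4.1: marginal utility is a supermartingale under the household's distorted beliefs, whereas wealth evolves under the true law.

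Our first contribution removes this obstacle, and with it the restrictions on income. We construct a function of marginal utility and lifetime utility that is a nonnegative supermartingale under the true law (Theorem~\ref{t:mart}). Existence and upper hemicontinuity follow for every bounded stationary Markov income process, on any standard Borel state space, under a weaker condition on utility than that of MSW. They follow for every such process with finite mean if
\begin{equation}\label{eq:D}
\limsup_{c\to\infty}\frac{u'(c)}{u'(2c)}<\infty
\end{equation}
(Theorem~\ref{t:exist}). The chain may be nonmonotone, periodic or reducible, and income may be zero.

Our second contribution shows that \eqref{eq:D} is exactly the right condition. Whenever it fails, there is an income process with no stationary equilibrium at any $\gamma$ (Theorem~\ref{t:nec}). Some restriction on utility is needed even for independent income with two values (Proposition~\ref{p:two}).

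Our third contribution concerns comparative statics. For positive monotone chains, Theorem~5.2 of MSW shows that the extremal equilibrium rates fall from $\gamma_1$ to $\gamma_2>\gamma_1$ if $\gamma_1$ is small or $\gamma_2$ is large. We prove this for \emph{all} pairs when there are two income states, and for large $\gamma_2$ with any number of states. Neither result needs monotonicity (Theorem~\ref{t:cs}).

\subsection*{Related literature}
The closest work is MSW. Under expected utility, existence is proved in \cite{Acikgoz,Zhu}, and the supermartingale argument at $\beta R=1$ is classical \cite{CW}. Achdou and Tang \cite{AT1,AT2} obtain existence results for Epstein--Zin economies in continuous time with two income states. Risk-sensitive growth is treated in \cite{BJ}.

Several of our tools have precedents. Tail conditions on risk aversion that bound wealth go back to \cite{SE,Rabault}, and linear drift bounds under bounded relative risk aversion appear in \cite{ST}. We build stationary distributions by the backward iteration of \cite{Loynes}; see \cite{FSTW} for related results in economics. Our supermartingale is a rescaled Fitzpatrick function \cite{Fitz}. The two-state argument uses the familiar picture from \cite{Huggett}, in which assets fall in the low state and rise in the high state up to a ceiling.

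\subsection*{Organization}
Section~\ref{s:hh} treats the household and the supermartingale. Section~\ref{s:ge} gives the existence theorem and its converse. Section~\ref{s:cs} contains the comparative statics. All proofs are in the appendices.

\section{The Household Problem}\label{s:hh}

\subsection{Preferences and Income}
Fix $\beta\in(0,1)$ and put $\bar R:=1/\beta$. Period utility $u:\RR_+\to\RR_+$ is continuous, strictly increasing, strictly concave and continuously differentiable on $(0,\infty)$, with $u(0)=0$ and $u'(0)=\infty$. Unless qualified, ``increasing'' and ``decreasing'' are meant weakly.

An \emph{income process} consists of a standard Borel space $\ZZ$, a Markov kernel $Q$ on $\ZZ$ with invariant probability $\pi$, and a Borel function $y:\ZZ\to\RR_+$ with $\int y\,d\pi=1$. Productivity is $y_t:=y(z_t)$, and $\uy:=\inf y$. We write $\EE_z$ for expectation given $z_0=z$, and a hat denotes a next-period value. The function
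\[
\kappa(z):=1+\EE_z\sum_{t\ge0}\beta^ty_t
\]
is finite on an absorbing set of full measure, and we discard the complement of this set.

Income is \emph{riskless} if, in the stationary chain, $\sum_{t\ge1}\beta^ty_t$ is almost surely a function $Y(z_0)$ of the current state. Otherwise it is \emph{risky}. A finite chain with positive entries and nonconstant $y$ is risky. Indeed, $Y(z)=\beta(y(\hat z)+Y(\hat z))$ for all $z,\hat z$ would make $Y$, and hence $y$, constant.

A household with wealth $a_t$ consumes $c_t\in[0,a_t]$, saves $s_t=a_t-c_t$, and receives $a_{t+1}=Rs_t+wy_{t+1}$. Here $0<R\le\bar R$ and $w>0$. For $X\ge0$, let
\[
\rho_z(X):=-\gamma^{-1}\log\EE_z\me^{-\gamma X}\quad(\gamma>0),\qquad \rho_z(X):=\EE_zX\quad(\gamma=0).
\]
As in MSW, the utility $J$ of a plan is the increasing limit of $J_n$, obtained by running \eqref{eq:rec} over $n$ periods from a zero terminal value. The value function $v(a,z)$ is the supremum of $J$ over plans.

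\subsection{Optimality Results}

\begin{proposition}[Optimal policy and Euler equation]\label{p:hh}
Let $0<R\le\bar R$, $w>0$ and $\gamma\ge0$.
\begin{enumerate}
\item The value function is finite, concave in $a$, and satisfies
\[
v(a,z)=\max_{0\le s\le a}\bigl\{u(a-s)+\beta\rho_z\bigl(v(Rs+w\hat y,\hat z)\bigr)\bigr\}.
\]
The maximizer $s(a,z)$ is unique and defines an optimal plan.
\item Both $s$ and $c:=a-s$ are increasing in $a$, with $\partial_av=u'(c)$ and $c\ge\min\{a,w\uy\}$. For each $z$, the functions $v$ and $c$ are jointly continuous in $(a,R,w,\gamma)$.
\item With $\hat v$ and $\hat c$ evaluated at the next state,
\begin{equation}\label{eq:euler}
u'(c)\ \ge\ \beta R\,\frac{\EE_z\bigl[\me^{-\gamma\hat v}u'(\hat c)\bigr]}{\EE_z\,\me^{-\gamma\hat v}},
\qquad\text{with equality if } s>0.
\end{equation}
\end{enumerate}
\end{proposition}

A \emph{stationary distribution} is an invariant probability for the optimal process $(a_t,z_t)$ whose $z$-marginal is $\pi$.

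\subsection{A Supermartingale at the Critical Return}
Put $U:=u/(1-\beta)$ and, for $a>0$, define
\begin{equation}\label{eq:Lambda}
\Lambda(a,z):=\inf_{x>0}\Bigl\{u'(x)+\me^{\gamma(U(x)-v(a,z))}\bigl[u'(c(a,z))-u'(x)\bigr]\Bigr\}.
\end{equation}

\begin{theorem}[Corrected marginal utility]\label{t:mart}
Let $R=\bar R$, $w>0$ and $\gamma\ge0$.
\begin{enumerate}
\item For $a>0$, we have $0\le\Lambda(a,z)\le u'(c(a,z))$ and $\EE_z\Lambda(\hat a,\hat z)\le\Lambda(a,z)$.
\item If a stationary distribution $\mu$ exists, then consumption is constant along almost every stationary path and income is riskless. Moreover, adding any constant $d\ge0$ to wealth turns $\mu$ into another stationary distribution, with aggregate saving higher by $\beta d$.
\end{enumerate}
\end{theorem}

At $\gamma=0$, the function $\Lambda$ is marginal utility. For $\gamma>0$, it is marginal utility less a penalty for any gap between lifetime utility $v$ and the utility $U(c)$ of consuming $c$ forever. The Bellman equation places $v$ between $U(c)$ and the certainty equivalent of $\hat v$, and this is what allows the distorted weights in \eqref{eq:euler} to be removed. The product $-\me^{\gamma v}\Lambda$ is the Fitzpatrick function of the increasing curve $x\mapsto(-u'(x),\me^{\gamma U(x)})$, evaluated at $(-u'(c),\me^{\gamma v})$. The theorem needs no condition on the tail of $u$.

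\section{General Equilibrium}\label{s:ge}

\subsection{Production and Stationary Equilibrium}
The technology is that of MSW. Output per unit of labor $F(K)$ is continuous, increasing, strictly concave and continuously differentiable for $K>0$. It satisfies $F(0)=0$, $F'(0)=\infty$ and $F'(\infty)<\delta$, where $\delta\in(0,1)$ is the depreciation rate. Let $\uR:=1-\delta+F'(\infty)\in(0,1)$. For $R\in(\uR,\bar R]$, capital demand and the wage are given by
\[
F'(K(R))=R-1+\delta,\qquad w(R)=F(K(R))-K(R)F'(K(R)).
\]
Both are positive, continuous and decreasing, and $w/K=F(K)/K-F'(K)\to0$ as $R\downarrow\uR$.

\begin{definition}
A \emph{stationary equilibrium} is a return $R\in(\uR,\bar R]$ together with a stationary distribution $\mu$ at prices $(R,w(R))$ such that $\int s\,d\mu=K(R)$. The set of equilibrium returns is $\rR(\gamma)$.
\end{definition}

The endpoint $\bar R$ is included because it is the equilibrium return when income is constant. If $S=\int s\,d\mu$ is finite, stationarity gives
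\begin{equation}\label{eq:acc}
\int a\,d\mu=RS+w,\qquad\text{and hence}\qquad(1-R)S\le w.
\end{equation}
Fix $R_L\in(\uR,1)$ such that $w(R)<(1-R)K(R)$ for all $R\le R_L$. By \eqref{eq:acc}, every equilibrium return exceeds $R_L$.

\subsection{Existence and Upper Hemicontinuity}

\begin{assumption}[Tail of marginal utility]\label{a:tail}
At least one of the following holds:
\begin{enumerate}
\item[(a)] $u$ satisfies \eqref{eq:D};
\item[(b)] $y$ is bounded, and $\liminf_{c\to\infty}u'(c)/u'(c+h)=1$ for every $h>0$.
\end{enumerate}
\end{assumption}

Bounded relative risk aversion at infinity implies (a). Vanishing absolute risk aversion implies the condition on $u$ in (b).

\begin{theorem}[Existence for general income processes]\label{t:exist}
If Assumption~\ref{a:tail} holds, then:
\begin{enumerate}
\item A stationary equilibrium exists for every $\gamma\ge0$.
\item The correspondence $\rR$ is compact-valued and upper hemicontinuous on $[0,\infty)$.
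\item If income is risky, then $\bar R\notin\rR(\gamma)$, and the least stationary aggregate saving tends to infinity as $R\uparrow\bar R$.
\end{enumerate}
\end{theorem}

Case (b) contains Theorem~4.1 of MSW. It also covers transition matrices with zeros, moving average components, and states that carry news about future income. Case (a) adds unbounded processes, such as a lognormal autoregression with $u(c)=\sqrt c$.

\begin{remark}[Utility unbounded below]
If $\uy>0$, then Theorems~\ref{t:exist} and~\ref{t:cs} extend to $u(0)=-\infty$, and so to all CRRA utilities. Let $c_0:=w(\bar R)\uy$. Keep $u$ on $[c_0,\infty)$, and below $c_0$ replace $u'(c)$ by $\min\{u'(c),u'(c_0)\sqrt{c_0/c}\}$. The new utility dominates $u$, and it meets our assumptions after a constant is added. From any $a\ge c_0$, its optimal plan never consumes less than $c_0$, by Proposition~\ref{p:hh}(2). That plan is therefore optimal for $u$ too.
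\end{remark}

\subsection{Necessity of the Tail Condition}

\begin{theorem}[Exact condition for existence]\label{t:nec}
Fix $u$, $\beta$ and the technology. If \eqref{eq:D} fails, then there is an income process with countably many states and $\uy>0$ such that $\rR(\gamma)=\emptyset$ for all $\gamma\ge0$. Hence, for any given $\gamma$, an equilibrium exists for every income process if and only if \eqref{eq:D} holds.
\end{theorem}

The example has countably many permanent types with periodic incomes. Its capital supply is small for $R\le1$ and infinite for $R>1$. In particular, vanishing absolute risk aversion does not ensure existence once income is unbounded: take $u'(c)=c^{-1/2}\me^{-\sqrt c}$.

We do not know the exact condition for the smaller classes of bounded or finite-state income. The next result shows that one is needed.

\begin{proposition}[Nonexistence with two income levels]\label{p:two}
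Suppose that $u'(c)/u'(c+h)\to\infty$ as $c\to\infty$, for every $h>0$. Let productivity be {\sc iid}, equal to $2-p$ with probability $p$ and to $1-p$ otherwise. For all sufficiently small $p>0$, we have $\rR(\gamma)=\emptyset$ for every $\gamma\ge0$.
\end{proposition}

\section{Comparative Statics}\label{s:cs}

\begin{assumption}[Finite income]\label{a:fin}
$\ZZ=\{1,\dots,N\}$ with $N\ge2$ and $0<y(1)<\dots<y(N)$, the matrix $Q$ has positive entries, and Assumption~\ref{a:tail}(b) holds.
\end{assumption}

For $R<\bar R$ the stationary distribution is then unique (Lemma~\ref{l:least}), and we write $S(R,\gamma)$ for aggregate saving. We say that $\gamma_2$ \emph{dominates} $\gamma_1$ at $R$ if two things hold. First, conditional on each income state, stationary wealth under $\gamma_2$ first-order stochastically dominates that under $\gamma_1$. Second, $S(R,\gamma_2)>S(R,\gamma_1)$ unless both are zero.

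\begin{proposition}[Comparison at fixed prices]\label{p:cs}
Let Assumption~\ref{a:fin} hold, and let $0\le\gamma_1<\gamma_2$.
\begin{enumerate}
\item If $N=2$, then $\gamma_2$ dominates $\gamma_1$ at every $R\in(\uR,\bar R)$.
\item For any $N$ and any compact $\CC\subset(\uR,\bar R)$, there is $\gamma_\CC<\infty$, independent of $\gamma_1$, such that $\gamma_2$ dominates $\gamma_1$ at every $R\in\CC$ whenever $\gamma_2\ge\gamma_\CC$.
\end{enumerate}
\end{proposition}

Part (1) cannot be extended to all chains with three states. Counterexample~I in the online appendix of MSW has $N=3$ and saving that is positive at $\gamma=0$ and zero at $\gamma=4$. Part (2) follows their argument for large $\gamma$, with closeness to a deterministic problem taking over the role of monotonicity.

\begin{theorem}[Comparison of equilibrium rates]\label{t:cs}
Let Assumption~\ref{a:fin} hold. There is $\gamma^+<\infty$ such that, for all $0\le\gamma_1<\gamma_2$ with $\gamma_2\ge\gamma^+$,
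\[
\min\rR(\gamma_2)<\min\rR(\gamma_1)\qquad\text{and}\qquad\max\rR(\gamma_2)<\max\rR(\gamma_1).
\]
If $N=2$, then one can take $\gamma^+=0$.
\end{theorem}

\appendix

\section{Proof of Proposition~\ref{p:hh}}

On nonnegative variables, $\rho_z$ is monotone and concave, commutes with increasing limits and with adding constants, and satisfies $0\le\rho_z\le\EE_z$. It increases to $\EE_z$ as $\gamma\downarrow0$. Concavity gives $\rho_z(\lambda X)\le\lambda\rho_z(X)$ for $\lambda\ge1$, and the reverse inequality for $0\le\lambda\le1$. We also use the following fact \cite[Theorem~25.7]{Rock}: if differentiable concave functions on an open interval converge pointwise to a differentiable function, then their derivatives converge locally uniformly.

\emph{Step 1. The Bellman operator.}
Let $\mathcal V$ consist of the Borel functions $g(a,z)\ge0$ that are continuous, increasing and concave in $a$, and bounded by a multiple of $a+\kappa(z)$. Note that $\EE_z\hat y\le\EE_z\kappa(\hat z)\le\kappa(z)/\beta$. For $g\in\mathcal V$, the function $H(s,z):=\beta\rho_z(g(Rs+w\hat y,\hat z))$ is therefore finite, continuous, increasing and concave in $s$. Hence
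\[
(\mathcal Tg)(a,z):=\max_{0\le s\le a}\{u(a-s)+H(s,z)\}
\]
belongs to $\mathcal V$, and the maximizer is unique.

Concavity of $u$ and $H$ makes $s$ and $c$ increasing in $a$. Since $u'(0)=\infty$, we have $c>0$ when $a>0$. Near such an $a$, the concave function $\mathcal Tg$ is touched from below by $a'\mapsto u(a'-s)+H(s,z)$, so $\partial_a\mathcal Tg=u'(c)$. At $a=0$ both sides are infinite. If $g$ is differentiable in $a$, then monotone convergence of difference quotients gives
\[
\partial_sH=\beta R\,\EE_z[\me^{-\gamma\hat g}\partial_a\hat g]\big/\EE_z\me^{-\gamma\hat g},
\]
with a right derivative at $s=0$. The first-order condition is $u'(c)\ge\partial_sH$, with equality if $s>0$.

\emph{Step 2. Bounds on saving.}
Define $b(c)\le c$ by $\beta Ru'(b(c))=u'(c)$ and $b(0)=0$. Let $b^t$ be its $t$-th iterate, and put
\[
\Gamma(c):=\sum_{t\ge1}R^{-t}b^t(c),\qquad\text{so that}\qquad R\,\Gamma(c)=b(c)+\Gamma(b(c)).
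\]
Since $xu'(x)\le u(x)$, we have $R^{-t}b^t(c)u'(c)=\beta^tb^t(c)u'(b^t(c))\le\beta^tu(c)$. Thus $\Gamma$ is finite, increasing and jointly continuous in $(R,c)$, and $\Gamma(c)u'(c)\le\beta U(c)$.

Let $v_n:=\mathcal T^n0$, with policies $(c_n,s_n)$. We claim that each of these policies satisfies
\begin{equation}\label{eq:G}
s\le\Gamma(c)\qquad\text{and}\qquad c\ge\min\{a,w\uy\}.
\end{equation}
Both inequalities hold when $s=0$, and in particular for $n=1$. If $s_{n+1}>0$, the first-order condition yields a next state at which $\hat c_n\le b(c_{n+1})$. By induction,
\[
Rs_{n+1}\le\hat a\le\hat c_n+\Gamma(\hat c_n)\le R\,\Gamma(c_{n+1})
\qquad\text{and}\qquad c_{n+1}\ge\hat c_n\ge w\uy.
\]
This proves \eqref{eq:G}. For $a>0$ and $j\ge1$, it implies
\begin{equation}\label{eq:cons}
u(a)\le U(c),\qquad au'(c)\le U(c),\qquad a-Rs\ge\beta^j\bigl(c-b^j(c)\bigr)\ge0.
\end{equation}
For the first two, note that both left sides are at most $u(c)+su'(c)$. For the third, $a-Rs\ge c$ if $R\le1$, while for $R>1$,
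\[
a-Rs\ge c-(R-1)\Gamma(c)=(R-1)\sum_{t\ge1}R^{-t}\bigl(c-b^t(c)\bigr)\ge R^{1-j}\bigl(c-b^j(c)\bigr).
\]

\emph{Step 3. The limit.}
We have
\begin{equation}\label{eq:inc}
v_n(a,z)\le v_n(0,z)+U(a).
\end{equation}
Indeed, if this holds for $n$, then concavity and $Rs\le a$ give $v_n(Rs+w\hat y,\hat z)\le v_n(w\hat y,\hat z)+U(a)$. Hence $v_{n+1}(a,z)\le u(a)+\beta U(a)+v_{n+1}(0,z)$.

A second induction gives $v_n(0,z)\le\EE_z\sum_{t\ge1}\beta^tU(wy_t)$. So $v_n$ increases to some $v\in\mathcal V$, with continuity at $a=0$ supplied by \eqref{eq:inc}. Increasing limits commute with suprema, so $\mathcal Tv=v$. Step~1 now gives the policy $c$, the identity $\partial_av=u'(c)$, and \eqref{eq:euler}. Convergence of derivatives gives $c_n\to c$, so \eqref{eq:G} and \eqref{eq:cons} hold for the limit policy.

\emph{Step 4. Optimality.}
Every plan has $J_n\le v_n$, and so $J\le v$. Let $\mathcal Lg:=u(c)+\beta\rho_z(\hat g)$ be the operator of the policy $c$. This policy has $J_n=\mathcal L^n0$, and $\mathcal LJ=J$ and $\mathcal Lv=v$. Put $\lambda:=(1-\beta)^2$. If $J_n\ge\lambda v_n$, then \eqref{eq:cons} and \eqref{eq:inc} give
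\[
J_{n+1}(a,z)\ge(1-\beta)u(a)+\lambda\beta\rho_z\bigl(v_n(w\hat y,\hat z)\bigr)=\lambda\bigl[U(a)+v_{n+1}(0,z)\bigr]\ge\lambda v_{n+1}(a,z).
\]
Hence $J\ge\lambda v$. Since $\mathcal L^n$ is monotone and concave, $J\ge\mathcal L^n(\lambda v)\ge\lambda v+(1-\lambda)J_n$. Letting $n\to\infty$ gives $J\ge v$.

\emph{Step 5. Continuity.}
Let a tilde mark the solution at prices $\tilde R\le\lambda R$ and $\tilde w\le\lambda w$, where now $\lambda\ge1$. Put $\lambda^*:=1+(\lambda-1)/(1-\beta)$. We claim that $\tilde v_n(\lambda a,z)\le\lambda^*v_n(a,z)$. Assume this for $n$, and let $(\tilde c,\tilde s)$ attain $\tilde v_{n+1}(a,z)$. By concavity and \eqref{eq:cons},
\begin{align*}
\tilde v_{n+1}(\lambda a,z)&\le\tilde v_{n+1}(a,z)+(\lambda-1)U(\tilde c)\\
&\le\lambda^*u(\tilde c)+\beta\rho_z\bigl(\tilde v_n(\lambda(R\tilde s+w\hat y),\hat z)\bigr)\le\lambda^*v_{n+1}(a,z).
\end{align*}
Thus $\tilde v\le\lambda^*v$. By symmetry, $v$ is continuous in prices, uniformly in $\gamma$.

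Next, $v$ is decreasing in $\gamma$. The product $\gamma v$ is increasing in $\gamma$, because it is the value for utility $\gamma u$ and risk sensitivity one. This gives continuity at $\gamma>0$. As $\gamma\downarrow0$, each $v_n$ increases to its expected-utility counterpart, and hence so does $v$. Since $v$ is increasing and continuous in $a$, it is jointly continuous. Convergence of derivatives gives the same for $c$. \qed

\section{Proof of Theorem~\ref{t:mart}}

At a state with $a>0$, write
\[
m:=u'(c),\qquad\omega:=\me^{-\gamma v},\qquad\bar\omega:=\EE_z\hat\omega,\qquad\omega_c:=\me^{-\gamma U(c)}.
\]
The Bellman equation and \eqref{eq:euler} become
\begin{equation}\label{eq:two}
\omega=\omega_c^{1-\beta}\bar\omega^{\beta}\qquad\text{and}\qquad\EE_z[\hat\omega\hat m]\le\bar\omega m.
\end{equation}
In particular, $\hat a>0$ almost surely. For $r>0$, define
\[
\Phi(r):=\inf_{x>0}\bigl\{u'(x)+r\,\me^{\gamma U(x)}(m-u'(x))\bigr\}
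=m+\inf_{x>0}\bigl(u'(x)-m\bigr)\bigl(1-r\,\me^{\gamma U(x)}\bigr).
\]
Then $\Lambda=\Phi(\omega)$. Taking $x=c$ shows that $\Phi\le m$.

\emph{Step 1. Nonnegativity.}
Fix $x>0$. Let $X:=(1-m/u'(x))^+\in[0,1]$, with $X:=0$ when $a=0$. Let $\xi\le1$ be the supremum of $\omega X$ over all states. At a state with $X>0$ we have $c>x$, and \eqref{eq:two} gives $\bar\omega X\le\EE_z[\hat\omega\hat X]\le\xi$. Hence
\[
\omega X\le\omega_c^{1-\beta}(\bar\omega X)^\beta\le\me^{-\gamma u(x)}\xi^\beta.
\]
Taking the supremum yields $\xi\le\me^{-\gamma U(x)}$. The expression in braces in \eqref{eq:Lambda} is at least $u'(x)(1-\me^{\gamma U(x)}\omega X)\ge0$. Thus $\Lambda\ge0$.

\emph{Step 2. The supermartingale inequality.}
For each fixed $x$, \eqref{eq:two} gives
\[
\EE_z\hat\Lambda\le u'(x)+\me^{\gamma U(x)}\bigl(\EE_z[\hat\omega\hat m]-\bar\omega u'(x)\bigr)\le u'(x)+\bar\omega\,\me^{\gamma U(x)}(m-u'(x)).
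\]
Therefore $0\le\EE_z\hat\Lambda\le\Phi(\bar\omega)$.

The function $\Phi$ is concave. At $r=\omega_c$, the two factors in its second expression never have opposite signs, so $\Phi(\omega_c)=m$. At any other $r$ they have opposite signs for $x$ slightly to one side of $c$, so $\Phi(r)<m$.

If $\bar\omega=\omega_c$, then $\Lambda=\Phi(\bar\omega)=m$. Otherwise \eqref{eq:two} places $\omega$ strictly between $\omega_c$ and $\bar\omega$, and concavity gives $\Lambda>\Phi(\bar\omega)$. This proves part (1). It also shows that
\begin{equation}\label{eq:eqcase}
\EE_z\hat\Lambda=\Lambda\quad\Longrightarrow\quad\Lambda=u'(c).
\end{equation}

\emph{Step 3. Stationary paths.}
Let $(a_t,z_t)$ be stationary with law $\mu$. The events $\{a_t>0\}$ increase in $t$ and have equal probability, so they coincide almost surely. Off this event, consumption is always zero.

On it, put $\phi(x):=1-\me^{-x}$. Jensen's inequality and part (1) give $\EE_t\phi(\Lambda_{t+1})\le\phi(\EE_t\Lambda_{t+1})\le\phi(\Lambda_t)$. The outer terms are bounded and have equal means, so both inequalities are equalities. Since $\phi$ is strictly concave and strictly increasing, $\Lambda_{t+1}=\Lambda_t$ almost surely. By \eqref{eq:eqcase}, $\Lambda_t=u'(c_t)$. Hence $c_t=c_0$ for all $t$.

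The budget constraint gives $s_0=\sum_{t=1}^n\beta^t(c_0-wy_t)+\beta^ns_n$, and $\beta^ns_n\to0$ in probability. Therefore
\begin{equation}\label{eq:pv}
a_0+w\sum_{t\ge1}\beta^ty_t=\frac{c_0}{1-\beta}\qquad\text{almost surely.}
\end{equation}
The conditional law of the sum given $(a_0,z_0)$ is thus a point mass. This law depends only on $z_0$, so income is riskless.

\emph{Step 4. Translation.}
Start from $(a_0+d,z_0)$. By \eqref{eq:pv}, every plan satisfies $\sum_t\beta^tc_t\le c_0/(1-\beta)+d$. Since $\rho_z\le\EE_z$ and $u$ is strictly concave, $J\le U(c_0+(1-\beta)d)$, with equality only for the constant plan $c_0+(1-\beta)d$. That plan is feasible, with wealth $a_t+d$ and saving $s_t+\beta d$. It is therefore the optimal plan, and the translate of $\mu$ is stationary. \qed

\section{Proof of Theorem~\ref{t:exist}}

Let $(z_t)_{t\in\mathbb Z}$ be the two-sided stationary chain, and put $\varphi_t(a):=Rs(a,z_{t-1})+wy_t$. These maps are continuous and increasing. Every stationary distribution is the law of $(a_0,z_0)$ for a two-sided stationary Markov process with $a_t=\varphi_t(a_{t-1})$. Conversely, suppose that $a_t$ is a fixed finite measurable function of $(z_t,z_{t-1},\dots)$ and solves this recursion. Then the law of $(a_0,z_0)$ is stationary. Define
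\[
a_t^{(n)}:=\varphi_t\circ\dots\circ\varphi_{t-n+1}(0)\uparrow\ua_t
\qquad\text{and}\qquad
\uS(R,\gamma):=\sup_n\EE\,s(a_0^{(n)},z_0).
\]

If $s_t>0$, then \eqref{eq:euler} gives $c_{t+1}\le b(c_t)$ with positive conditional probability. For $R<\bar R$ we have $b^t(c)\to0$. Hence:
\begin{itemize}
\item[$(*)$] For $R<\bar R$ and any $x>0$, from every state there is positive probability that $s_t=0$ or $c_t<x$ at some date $t\ge1$.
\end{itemize}

\begin{lemma}[The least stationary distribution]\label{l:least}
The function $\uS$ is lower semicontinuous on $(\uR,\bar R]\times[0,\infty)$. Every stationary distribution has aggregate saving at least $\uS$, and this value is attained if it is finite. If $\uy>0$ and $R<\bar R$, then any stationary distribution equals the law of $(\ua_0,z_0)$.
\end{lemma}

\begin{proof}
Since $Rs\le a$, we have $a_0^{(n)}\le w\sum_{i<n}y_{-i}$. By dominated convergence, $\uS$ is a supremum of continuous functions. Any stationary process has $a_t\ge\ua_t$. If $\uS<\infty$, then $\ua_t$ is finite and solves the recursion.

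For the last claim, the events $\{a_t=\ua_t\}$ increase in $t$ and have equal probability, so they coincide almost surely. Since $s_t=0$ implies $a_{t+1}=\ua_{t+1}$, saving stays positive forever on $\{a_0>\ua_0\}$. As $c_t\ge w\uy$, this event is null by $(*)$.
\end{proof}

\begin{lemma}[An integrable upper bound]\label{l:upper}
Let Assumption~\ref{a:tail} hold and let $\CC\subset(\uR,\bar R)$ be compact. For $R\in\CC$ there is a stationary process $A_t$, a function of $(z_t,z_{t-1},\dots)$, with the following properties. It is independent of $\gamma$, continuous in $R$, and bounded over $\CC$ by an integrable variable. It satisfies $\varphi_t(A_{t-1})\le A_t$, and every stationary process has $a_t\le A_t$.
\end{lemma}

\begin{proof}
Put $q:=\beta\max\CC<1$ and $\bar w:=\max_\CC w$.

\emph{Case (a).} By \eqref{eq:D}, there are $j\ge1$ and $c_0>0$ with $q^ju'(c/2)\le u'(c)$ for $c\ge c_0$. Thus $b^j(c)\le c/2$ for such $c$. Let $R_0:=(2/3)^{1/j}$. For $R\ge R_0$ and $c\ge c_0$,
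\[
\Gamma(c)\le\tfrac32jc+\tfrac32\Gamma(c/2).
\]
Choose $L\ge6j$ so that $\Gamma(c_0)\le Lc_0/2$ for all $R\in\CC$. Induction over dyadic intervals gives $\Gamma(c)\le Lc$ for $c\ge c_0/2$ and $R\ge R_0$.

Let $B:=(1+L)c_0$. If $a\ge B$ and $R\ge R_0$, then \eqref{eq:G} gives $c\ge c_0$ and $a\le(1+L)c$. By \eqref{eq:cons}, $a-Rs\ge\beta^ja/(2+2L)$. For $R\le R_0$ we have $Rs\le R_0a$. Hence $Rs\le\lambda a+B$ at all states, for some $\lambda\in(0,1)$ independent of $R\in\CC$ and $\gamma$.

Take $A_t:=\sum_{i\ge0}\lambda^i(B+\bar wy_{t-i})$, so that $\varphi_t(A_{t-1})\le A_t$. A stationary process has $a_t\le\lambda^na_{t-n}+A_t$, and the first term tends to zero in probability.

\emph{Case (b).} Let $h:=\bar w\sup y$, and choose $x>h$ with $qu'(x-h)\le u'(x)$. Then $b(x)\le x-h$. Take $A_t\equiv A:=x+\Gamma(x)$. If $a\le A$, then $s\le\Gamma(x)$: this follows from \eqref{eq:G} if $c\le x$, and from $s=a-c$ otherwise. Moreover,
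\[
R\,\Gamma(x)+h=b(x)+\Gamma(b(x))+h\le A.
\]
So $\{a\le A\}$ is absorbing. By $(*)$ and \eqref{eq:G}, it is accessible from every state. It therefore has full measure under every stationary distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Let $R<\bar R$. The iterates $\varphi_t\circ\dots\circ\varphi_{t-n+1}(A_{t-n})$ decrease to a stationary solution that dominates every stationary process. Its aggregate saving $\bar S(R,\gamma)$ is finite. It is locally an infimum of continuous functions, and so is upper semicontinuous. Mixtures of the least and greatest stationary distributions attain every value in $[\uS,\bar S]$.

Set $\bar S(\bar R,\gamma):=\infty$, which preserves upper semicontinuity. If $\uS(\bar R,\gamma)<\infty$, then Lemma~\ref{l:least} and Theorem~\ref{t:mart}(2) show that every value in $[\uS,\infty)$ is attained at $\bar R$. Consequently,
\[
\rR(\gamma)=\bigl\{R\in[R_L,\bar R]:\uS(R,\gamma)\le K(R)\le\bar S(R,\gamma)\bigr\}.
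\]
The sets $\{\uS\le K\}$ and $\{\bar S\ge K\}$ are closed and cover $[R_L,\bar R]$. The first contains $R_L$ by \eqref{eq:acc}, and the second contains $\bar R$. Since an interval is connected, they intersect. This proves part (1).

By semicontinuity, $\rR$ has a closed graph. Its values lie in a fixed compact interval, which proves part (2). If income is risky, Theorem~\ref{t:mart}(2) forces $\uS(\bar R,\gamma)=\infty$. Lower semicontinuity then gives part (3).
\end{proof}

\section{Proof of Theorem~\ref{t:nec} and Proposition~\ref{p:two}}

Only $R\in[R_L,\bar R]$ matters. Put $w_-:=w(\bar R)$, $w_1:=w(1)$ and $w_+:=w(R_L)$.

\begin{proof}[Proof of Theorem~\ref{t:nec}]
Let $\psi:=-\log u'$, $\theta:=\log(1/\beta)$ and $n_j:=\psi(2^{j+1})-\psi(2^j)$ for $j\ge0$. If \eqref{eq:D} fails, then $(n_j)$ is unbounded. Call $j$ a \emph{record} if $n_j=\max_{i\le j}n_i$. Along records, $n_j\to\infty$.

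For each $k\ge1$, we construct a number $X=X_k\ge2^k$ and a deterministic periodic productivity sequence, called type $k$, such that:
\begin{enumerate}
\item[(i)] productivity is at least $1/w_1$ and has mean at most $2^{-k}X$;
\item[(ii)] for $R\in[R_L,1]$, stationary mean saving, if finite, is at most $2^{-k}X$;
\item[(iii)] for $R\in[1+1/k,\bar R]$, stationary wealth is at least $X$ almost surely.
\end{enumerate}
Since income is deterministic, $\gamma$ plays no role. Proposition~\ref{p:hh} and Lemma~\ref{l:least} apply to each type separately, as their proofs do not use the normalization of mean productivity.

\emph{Step 1. Construction.}
Let $L:=2(k+1)$ and $L':=Lw_+/w_-$. Choose an integer $I\ge2^{k+1}L'$, and then $\eta\in(0,1-R_L)$ with $w(1-\eta)\le(1+1/(4I))w_1$. For an integer $r\ge1$ and a record $j\ge r+k$, put
\[
X:=2^j,\qquad T:=\lfloor n_j/\theta\rfloor,\qquad\ell:=2^{j-r}/I.
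\]
Split $[2^{j-r},2^{j-r+1}]$ into $I$ intervals of length $\ell$. On one of them, say $[x,x+\ell]$, the function $\psi$ rises by at most $n_j/I$.

Type $k$ has productivity $x/w_1$ in every period, plus a windfall $LX/w_-$ once every $T$ periods. Mean productivity is at most $X[2^{1-r}/w_1+L/(w_-T)]$. Choose first $r$ and then $j$ so large that this is at most $2^{-k}X\min\{1,\eta/w_+\}$, and that
\begin{equation}\label{eq:count}
2^{r+1}L'I+1+(T+1)/I\le2T/I.
\end{equation}
Then (i) holds. By the accounting behind \eqref{eq:acc}, (ii) holds for $R\le1-\eta$.

\emph{Step 2. Proof of (ii) for $1-\eta\le R\le1$.}
Base income $e:=wx/w_1$ lies in $[x,x+\ell/2]$, and the windfall is worth at most $L'X$. Start at a windfall date $t=0$ with no inherited saving. Since $c_t\ge e$, saving is decreasing over $0\le t<T$, and
\[
0\le s_t\le L'X-\sum_{i\le t}(c_i-e).
\]
So at most $2L'X/\ell=2^{r+1}L'I$ of these dates have $c_t>x+\ell$. While saving is positive, \eqref{eq:euler} gives $\psi(c_{t+1})\le\psi(c_t)-\theta$. So at most $1+(T+1)/I$ of these dates have $s_t>0$ and $c_t\le x+\ell$.

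By \eqref{eq:count}, saving is positive on at most $2T/I<T$ dates, and it returns to zero within the cycle. The path is thus periodic. By Lemma~\ref{l:least}, it gives the only stationary distribution. Its mean saving is at most $2L'X/I\le2^{-k}X$.

\emph{Step 3. Proof of (iii).}
At a windfall date, wealth is at least $LX$. If $a_t\ge LX$ and $c_t\le2X$, then $a_{t+1}\ge(1+1/k)2kX=LX$. If instead $c_t>2X$, then \eqref{eq:euler} and $R\ge1$ give
\[
\psi(c_{t+i})\ge\psi(2X)-i\theta\ge\psi(X)\qquad(0\le i\le T),
\]
so $a_{t+i}\ge c_{t+i}\ge X$. Wealth therefore stays at or above $X$ until the next windfall.

\emph{Step 4. Aggregation.}
Fix $0<\epsilon<\min\{1,K(1)\}$. Give type $k$ mass $\epsilon/X_k$, spread uniformly over its phases. These types have total mass and total productivity at most $\epsilon$. Give the remaining households the constant positive productivity that makes the mean equal to one. For $R\le1$, these households have zero stationary saving, by Proposition~\ref{p:hh}(2) and Lemma~\ref{l:least}.

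For $R\in[R_L,1]$, any finite aggregate saving is at most $\epsilon<K(R)$, by (ii). For $R>1$, all but finitely many types contribute at least $\epsilon$ to aggregate wealth, by (iii). Aggregate wealth is then infinite, and so is saving. No return clears the market. The last sentence of the theorem follows from Theorem~\ref{t:exist}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:two}]
Suppose that there are equilibria $(R_n,\mu_n)$ at parameters $(p_n,\gamma_n)$, with $1/2\ge p_n\to0$ and $R_n\to R$. Write $w_n:=w(R_n)$, $w:=w(R)$ and $e_n:=w_n(1-p_n)$.

Values and policies depend only on $a$. By monotonicity and Jensen's inequality, the value function lies between those for the constant incomes $e_n$ and $w_n$. So the saving policies $s_n$ converge locally uniformly to the policy $s$ for constant income $w$ and return $R$. Put $g_n(a):=R_ns_n(a)+e_n$ and $g(a):=Rs(a)+w$. Next-period wealth is $g_n(a)$ after a low draw and $g_n(a)+w_n$ after a high draw.

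\emph{Step 1. For large $n$, all $\mu_n$ are supported on a common interval $[0,a^*]$.}
Suppose $R\le1$. Since $c(a)\to\infty$ by \eqref{eq:G}, some $a^*$ has $g(a^*)+w<a^*$. Then $[0,a^*]$ is absorbing for large $n$, and Lemma~\ref{l:least} applies.

Now suppose $R>1$, and discard finitely many $n$ so that $\inf_nR_n>1$. The weights in \eqref{eq:euler} give the low draw probability at least $1/2$. Hence $u'(c_{t+1})\le(2/\beta)u'(c_t)$ after a low draw. Given $\epsilon>0$, the hypothesis on $u$ yields $c_\epsilon$, independent of $n$, such that $c_t\ge c_\epsilon$ implies $c_{t+1}\ge c_t-\epsilon$.

Along a run of low draws, we thus have $c_t\ge c_0-\epsilon t$ for $t\le\tau:=\lfloor(c_0-c_\epsilon)/\epsilon\rfloor$. The budget constraint gives $s_n(a)\ge\sum_{t=1}^\tau R_n^{-t}(c_t-e_n)$, and so
\[
g_n(a)-a=(R_n-1)s_n(a)-c_0+e_n\ge-R_n^{-\tau}c_0-\frac{\epsilon R_n}{R_n-1}.
\]
By \eqref{eq:cons}, $c_0\ge(1-1/R_n)a$. Therefore $\liminf_{a\to\infty}\inf_n[g_n(a)-a]\ge0$.

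Choose $a^*$ such that $g_n(a)-a\ge-w_-/2$ for all $a\ge a^*$ and all $n$. From any such $a$, a run of high draws exceeds any given level. Above a level depending on $n$, wealth increments are at least $w_n(\mathbf 1\{\text{high draw}\}-p_n/2)$, and these lower bounds are {\sc iid} with positive mean. So wealth tends to infinity with positive probability from every $a\ge a^*$. Stationarity then forces $\mu_n\{a\ge a^*\}=0$.

\emph{Step 2. Contradiction.}
If $R=\bar R$, a household with constant income $w$ and wealth $a\ge w$ keeps its wealth constant. Hence $g(a)\ge a$ for all $a$. For large $n$, a high draw then raises wealth by at least $w/2$ everywhere on $[0,a^*]$, which contradicts Step~1.

If $R<\bar R$, then $(*)$ and Proposition~\ref{p:hh}(2) give $g^t(a^*)=w$ for some $t$. Conditioning on whether the last $t$ draws were all low,
\[
\int a\,d\mu_n\le g_n^t(a^*)+tp_na^*\to w.
\]
But \eqref{eq:acc} gives $\int a\,d\mu_n\to RK(R)+w>w$.
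\end{proof}

\section{Proof of Section~\ref{s:cs} Results}

Fix $R<\bar R$. Index states by inherited saving $k$ and income state $j$. Thus $v_\gamma(k,j)$, $c_\gamma(k,j)$, $s_\gamma(k,j)$ and $m_\gamma(k,j):=u'(c_\gamma(k,j))$ are evaluated at wealth $Rk+wy(j)$. Define probabilities $p_\gamma$ and the marginal value of saving $M_\gamma$ by
\[
p_\gamma(j\,|\,k,i)\propto Q(i,j)\me^{-\gamma v_\gamma(k,j)},\qquad
M_\gamma(k,i):=\beta R\sum_jp_\gamma(j\,|\,k,i)\,m_\gamma(k,j).
\]
As the derivative of a concave function, $M_\gamma$ is decreasing in $k$. Equation \eqref{eq:euler} reads $m_\gamma(k,i)\ge M_\gamma(s_\gamma(k,i),i)$, with equality when saving is positive. By case (b) of Lemma~\ref{l:upper}, the interval $[0,k^*]$ with $k^*:=\Gamma(x)$ is invariant under every $s_\gamma$. Subscripts $1$ and $2$ refer to $\gamma_1<\gamma_2$, and $D:=\gamma_2v_2-\gamma_1v_1$.

\begin{lemma}[A comparison principle]\label{l:comp}
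Let $[0,\bar k]$ be invariant under $s_1$.
\begin{enumerate}
\item If, for each $k\le\bar k$, $D(k,j)$ is strictly increasing in $j$ and $m_2(k,j)$ is strictly decreasing in $j$, then $M_2>M_1$ on $[0,\bar k]\times\ZZ$.
\item If $M_2\ge M_1$ on $[0,\bar k]\times\ZZ$, then $s_2\ge s_1$ there. If $M_2>M_1$ there, then $\gamma_2$ dominates $\gamma_1$ at $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ratio $p_2/p_1\propto\me^{-D}$ is strictly decreasing in $j$, so $\sum_j(p_2-p_1)m_2>0$. Let $\xi$ be the maximum of $m_1-m_2$ over $[0,\bar k]\times\ZZ$. On this set,
\[
M_1-M_2=\beta R\sum_jp_1(m_1-m_2)-\beta R\sum_j(p_2-p_1)m_2<\beta R\,\xi.
\]
If $\xi>0$, then $s_1>s_2\ge0$ at a maximizer $(k,i)$, and
\[
\xi\le M_1(s_1,i)-M_2(s_2,i)\le M_1(s_1,i)-M_2(s_1,i)<\beta R\,\xi.
\]
This is impossible. So $\xi\le0$, and $M_1<M_2$.

(2) If $s_1>0$ and $s_2\le s_1$ at $(k,i)$, then
\[
m_1=M_1(s_1,i)\le M_2(s_1,i)\le M_2(s_2,i)\le m_2.
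\]
This gives $s_2\ge s_1$, and it is contradictory if $M_2>M_1$. In that case, therefore, $s_2>s_1$ wherever $s_1>0$. Now run both backward iterations from zero along the same income path. Stationary saving and wealth are pathwise at least as high under $\gamma_2$, and saving is strictly higher whenever it is positive under $\gamma_1$. By Lemma~\ref{l:least}, this is dominance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cs}(1)]
\emph{Step 1. The recurrent interval.}
Fix $\gamma$ and suppress it. Let $\bar k=\bar k_\gamma\le k^*$ be the least fixed point of $s(\cdot,2)$. Then $k\le s(k,2)\le\bar k$ for $k\le\bar k$. We claim that
\begin{equation}\label{eq:order}
m(k,2)<m(k,1)\qquad\text{and}\qquad s(k,1)\le k\qquad(k\le\bar k).
\end{equation}
If $s(k,i)\ge k$ and $s(k,i)>0$, then \eqref{eq:euler} gives $m(k,i)\le\beta R\max_jm(k,j)$, so state $i$ does not attain the maximum. With $i=2$, this proves the first claim unless $k=s(k,2)=0$. In that case $c(0,2)=wy(2)>c(0,1)$ directly. With $i=1$, it then rules out $s(k,1)>k$.

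Thus $[0,\bar k]$ is invariant. On it, $v(k,2)-v(k,1)$ is decreasing in $k$ by \eqref{eq:order}, so $p(2\,|\,k,i)$ is increasing in $k$.

\emph{Step 2. Expected utility under the distorted law.}
Let $G$ be the fixed point, among continuous functions on $[0,k^*]\times\ZZ$, of the $\beta$-contraction
\[
(\mathcal Pg)(k,i):=u(c(k,i))+\beta\sum_jp(j\,|\,s(k,i),i)\,g(s(k,i),j).
\]
Restrict attention to $[0,\bar k]$. Consider the closed cone of functions $g$ that are increasing in $k$ and have $\Delta g(k):=g(k,2)-g(k,1)\ge0$. For such $g$, Step~1 shows that $\mathcal Pg$ is increasing in $k$. Since $s(k,1)\le k\le s(k,2)$,
\[
\Delta\mathcal Pg(k)\ge u(c(k,2))-u(c(k,1))-\beta\Delta g(k).
\]
Hence the contraction $g\mapsto(g+\mathcal Pg)/2$ preserves the cone, and its fixed point $G$ lies in the cone. The last display and \eqref{eq:order} then give $\Delta G>0$ on $[0,\bar k]$.

\emph{Step 3. A local comparison.}
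Take $\gamma_1=\gamma<\gamma_2$. The function $\gamma v_\gamma$ solves the Bellman equation with utility $\gamma u$ and the concave aggregator $X\mapsto-\log\sum_jQ(i,j)\me^{-X_j}$. The gradient of this aggregator at $\gamma v_\gamma$ is $p_\gamma$. Using each policy as a feasible choice in the other problem, we find that $d:=D/(\gamma_2-\gamma_1)$ satisfies
\[
u(c_1)+\beta\sum_jp_2(j\,|\,s_1,i)\,d(s_1,j)\ \le\ d(k,i)\ \le\ u(c_2)+\beta\sum_jp_1(j\,|\,s_2,i)\,d(s_2,j)
\]
on $[0,k^*]\times\ZZ$, with policies evaluated at $(k,i)$. The two bounds define monotone $\beta$-contractions, so $d$ lies between their fixed points. By Proposition~\ref{p:hh}(2), both operators map $G$ to functions that converge uniformly to $G$ as $\gamma_2\downarrow\gamma$. Hence their fixed points, and $d$, converge uniformly to $G$.

Also $m_2\to m_1$ uniformly. By \eqref{eq:order}, Step~2 and Lemma~\ref{l:comp}(1), we obtain $M_{\gamma_2}>M_\gamma$ on $[0,\bar k_\gamma]\times\ZZ$ for all $\gamma_2$ slightly above $\gamma$.

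\emph{Step 4. The whole range.}
Fix $\gamma_1$. The set of $\gamma\ge\gamma_1$ such that $M_\gamma\ge M_{\gamma_1}$ on $[0,\bar k_{\gamma_1}]\times\ZZ$ is closed. For $\gamma$ in this set, Lemma~\ref{l:comp}(2) gives $\bar k_\gamma\ge\bar k_{\gamma_1}$. By Step~3, the set therefore contains a right neighborhood of $\gamma$. So it equals $[\gamma_1,\infty)$.

Given $\gamma_2>\gamma_1$, choose $\gamma\in(\gamma_1,\gamma_2)$ close to $\gamma_1$. Then $M_{\gamma_2}\ge M_\gamma>M_{\gamma_1}$ on $[0,\bar k_{\gamma_1}]\times\ZZ$, and Lemma~\ref{l:comp}(2) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cs}(2)]
Let $v_\infty(a)$ be the value under constant productivity $y(1)$. It is strictly increasing. It is also strictly concave, because optimal plans from different wealth levels differ and can be averaged.

The variational formula for the entropic expectation is
\[
\rho_i(X)=\min_p\Bigl\{\sum_jp_jX_j+\gamma^{-1}\sum_jp_j\log\frac{p_j}{Q(i,j)}\Bigr\}.
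\]
The relative entropy here lies in $[0,\log(1/\min Q)]$, and $\rho_i(X)\to\min_jX_j$ as $\gamma\to\infty$. Put $\chi:=\beta\log(1/\min Q)/(1-\beta)$. Induction on the horizon gives
\begin{equation}\label{eq:chi}
0\le v_{\gamma_1}-v_{\gamma_2}\le\chi\,(1/\gamma_1-1/\gamma_2)\qquad(0<\gamma_1<\gamma_2\le\infty).
\end{equation}
So values, and hence policies, are jointly continuous up to $\gamma=\infty$. Since $D=(\gamma_2-\gamma_1)v_2-\gamma_1(v_1-v_2)$, \eqref{eq:chi} also gives
\[
\bigl|D/(\gamma_2-\gamma_1)-v_\infty\bigr|\le\chi/\gamma_2\qquad(0\le\gamma_1<\gamma_2<\infty).
\]
On the compact set where $R\in\CC$ and $k\le k^*$, the gaps $v_\infty(k,j+1)-v_\infty(k,j)$ and $m_\infty(k,j)-m_\infty(k,j+1)$ have a positive lower bound. For all large $\gamma_2$, Lemma~\ref{l:comp} thus applies with $\bar k=k^*$, uniformly in $R\in\CC$ and $\gamma_1<\gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cs}]
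Define $\uS(R,\infty)$ by running the backward iteration with the policy of $v_\infty$. By the continuity just proved, $\uS$ is lower semicontinuous on $[R_L,\bar R]\times[0,\infty]$. Since income is risky, $\uS(\bar R,\gamma)=\infty$ for finite $\gamma$. At $(\bar R,\infty)$, saving is $\beta(a-wy(1))$ for $a\ge wy(1)$. So $s_t=s_{t-1}+\beta w(y_t-y(1))$, and $\uS(\bar R,\infty)=\infty$ as well.

By compactness, there is $R_H<\bar R$ such that $\uS>K$ on $[R_H,\bar R]$ for all $\gamma$. Thus $\CC:=[R_L,R_H]$ contains every equilibrium return. On $\CC$, the function $S=\uS=\bar S$ is continuous, and $S-K$ is negative at $R_L$ and positive at $R_H$. Take $\gamma^+:=\gamma_\CC$, or $\gamma^+:=0$ if $N=2$.

We conclude as in MSW. Saving is positive in any equilibrium, so Proposition~\ref{p:cs} gives strict inequalities there. At $r_1:=\min\rR(\gamma_1)$ we have $S(r_1,\gamma_2)>K(r_1)$, so $\rR(\gamma_2)$ meets $(R_L,r_1)$. At $r_2:=\max\rR(\gamma_2)$ we have $S(r_2,\gamma_1)<K(r_2)$, so $\rR(\gamma_1)$ meets $(r_2,R_H)$.
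\end{proof}

\end{document}
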